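\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Toric GK structures of prescribed scalar curvature]
{Toric generalized K\"ahler structures of prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wang identified the scalar curvatures of Boulanger and Goto on a toric generalized K\"ahler (GK) manifold of symplectic type and expressed them through the symplectic potential. We study the solvability of the resulting fourth-order equation. In complex dimension at most three, and for an \emph{arbitrary} invariant holomorphic Poisson tensor, we prove that a smooth function on the moment polytope is the scalar curvature of such a structure exactly when it satisfies the uniform K-stability condition. For extremal structures this was known only for small Poisson tensors. In higher dimensions we obtain the same equivalence when the anticanonical bundle is nef and the Poisson tensor obeys an explicit bound, and we reduce the general problem to one determinant inequality.
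\end{abstract}
\maketitle

\section{Introduction}

Prescribing the scalar curvature of a toric K\"ahler metric amounts to solving a fourth-order equation for a convex function on the moment polytope $P$. Donaldson \cite{Do1} proposed that solvability is governed by a stability property of $P$, and proved this for constant scalar curvature on surfaces \cite{Do3}. By the work of Chen and Cheng \cite{CC} and He \cite{He}, an extremal metric exists in any dimension if $P$ is uniformly relatively K-stable. The converse is due to Chen, Li and Sheng \cite{CLS}.

A toric GK structure of symplectic type is described by a convex function $u$ and two constant antisymmetric matrices $B,B'$, which encode its holomorphic Poisson tensor. Boulanger \cite{Bou} and Goto \cite{Go} gave different definitions of its scalar curvature $\kappa$. Wang \cite{W3} proved that they agree, and obtained a formula which in our normalization reads
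\[\kappa=-2\sum_{i,j}\partial_i\partial_j\,(D^2u+\sqrt{-1}B)^{-1}_{ij}.\]
It is then natural to ask which functions $\kappa$ occur for a given $B$.

The closest earlier work on this question is by Apostolov, Streets and Ustinovskiy \cite{ASU}. They expressed Goto's curvature in biHermitian terms on any GK manifold of symplectic type. In the toric case they showed that extremal structures are unique, that stability of $P$ is necessary for their existence, and that it is sufficient once the Poisson tensor is multiplied by a small enough number. The last statement comes from the implicit function theorem at an extremal K\"ahler metric. The later existence results of Apostolov, Pym and Streets \cite{APS} and, for $B\ne0$, of Huang and Sheng \cite{HS} are also perturbative, and \cite{APS} leaves large Poisson tensors for future work. Huang and Zhu \cite{HZ} allow any Poisson tensor in the toric GK-Ricci flow, but there the tensor decays and the limit is K\"ahler.

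Our first goal is to remove the smallness assumption. We prove that \emph{in complex dimension $n\le3$, for all $B$ and $B'$, a function $2A\in C^\infty(P)$ is the scalar curvature of a toric GK structure if and only if $(P,A)$ is uniformly K-stable} (Thm.~\ref{main}). Thus a toric extremal K\"ahler surface or threefold carries extremal GK structures for every invariant Poisson tensor. To our knowledge this is new even for $\mathbb{CP}^2$.

Our second goal concerns higher dimensions. For every $n$ and $B$, we show that all a priori estimates follow from one lower bound for $\det(D^2u+\sqrt{-1}B)$ (Thm.~\ref{reg}). We prove that bound, and hence the same equivalence, if the anticanonical bundle is nef and
\[|B(p_v,x-x')|<\pi\qquad\text{for all vertices }v\text{ and all }x,x'\in P,\]
where $p_v$ is the sum of the primitive edge vectors at $v$. We do not settle the case of arbitrary $B$ when $n\ge4$. A formal computation at the end of the paper suggests that in high dimensions some restriction on $B$ is needed.

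The plan of the estimates is that of Chen and Cheng \cite{CC}: a determinant bound, integral bounds for the metric, and then Moser iteration for a quantity of the form $e^{F/2}|\nabla F|^2$ plus a trace. The matrix $B$ adds error terms as large as the trace of the inverse metric. They can always be absorbed in the later steps, but in the determinant bound they can be absorbed only on sets of small $B$-width. For $n\le3$ we localize that bound near the segments on which a limit potential is affine, and then show that these segments are never too long.

The paper is arranged in the following way. \S~\ref{basics} fixes notation and recalls why stability is necessary. \S~\ref{max} contains the two forms of the maximum principle that we use. The determinant is estimated in \S~\ref{det} and the higher derivatives in \S~\ref{high}. The main theorem is deduced in \S~\ref{equ}.

\section{Basics of toric GK geometry}\label{basics}
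\subsection{Potentials and scalar curvature}
Let $(M,\omega,\mathbb T)$ be a compact toric symplectic manifold of dimension $2n$, $n\ge2$, with Delzant polytope $P=\{x\in\mathfrak t^*:\ell_a(x)\ge0\}$ and primitive normals $\nu_a=d\ell_a$. We use lattice coordinates, place the origin in the interior $\mathring P$, and fix a Euclidean norm $|x|$. Put $u_0=\sum\ell_a\log\ell_a$.

\begin{definition}
Let $B\in\wedge^2\mathfrak t$ and $K=\sqrt{-1}B$. A function $u$ is $B$-admissible if $u-u_0\in C^\infty(P)$ and, for every face $E$ including $P$ itself, the Hermitian form $D^2(u|_E)+K|_E$ is positive definite in the relative interior of $E$.
\end{definition}

For instance, $u_0+\Lambda|x|^2$ is admissible for large $\Lambda$. Toric GK structures of symplectic type correspond to triples $(u,B,B')$ with $u$ $B$-admissible and $B'\in\wedge^2\mathfrak t$ arbitrary; see \cite{W2} and \cite[\S 6]{ASU}. In the notation of \cite{W3}, $u=2\tau$, $B=F$ and $B'=C$. Up to fixed factors, $B'$ and $B$ are the real and imaginary parts of the coefficient matrix of the Poisson tensor.

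We write
\begin{gather*}
S=D^2u,\quad H=S+K,\quad\Gamma=H^{-1},\quad G=\re\Gamma=(S+BS^{-1}B)^{-1},\\
y=\nabla u,\quad w=\det\Gamma,\quad\psi=\log w,\\
Lf=\tr(\Gamma D^2f),\quad\Delta f=\dv(G\nabla f),\quad\vartheta=\tfrac12L|x|^2,\quad\|\eta\|^2=\eta^*\Gamma\eta .
\end{gather*}
Thus $\vartheta$ is the Euclidean trace of $G$. Subscripts on functions denote $x$-derivatives. Since $S=\frac12(H+\bar H)=H-K$, for real vectors $q$ we have
\begin{equation}\label{alg}
\begin{gathered}
\det H\le\det S,\qquad\|Sq\|^2=S(q,q)+\|Kq\|^2,\\
\tr(GS)=n-\tr(\Gamma K)\le n+C\vartheta.
\end{gathered}
\end{equation}
By \cite{W3} the scalar curvature is $\kappa=2A$, where
\begin{equation}\label{eq}
-\sum_{i,j}\partial_i\partial_jG^{ij}=A .
\end{equation}
The symmetry of $\partial_kH_{ij}=u_{ijk}$ gives $Ly_k=-\psi_k$ and $\sum_j\partial_j\Gamma^{ij}=(\Gamma\nabla\psi)^i$. Hence \eqref{eq} is equivalent to each of
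\begin{equation}\label{eq2}
\dv(\Gamma\nabla\psi)=-A,\qquad L\psi+\|\nabla\psi\|^2=-A,\qquad Lw=-Aw.
\end{equation}
The real part of the first equation is the expression for Goto's curvature found in \cite{W3}.

\subsection{Charts at the vertices}\label{charts}
For a vertex $v$, let $P_v$ be $P$ without the facets that miss $v$. We use the $n$ functions $\ell_a$ vanishing at $v$ as coordinates $x_1,\dots,x_n$ on $P_v$. Then $p=p_v=(1,\dots,1)$.

With $D=\operatorname{diag}(x_i)$ we have $H=D^{-1}+N$, where $N$ is smooth on $P_v$. Admissibility gives $\det(\mathrm I+ND)>0$. So $\Gamma=D(\mathrm I+ND)^{-1}$ is smooth, and its image is tangent to the facets. Also $w/\prod x_i$ and $e^{y_i}/x_i$ are smooth and positive. Therefore
\begin{equation}\label{Fdef}
F=\psi-p\cdot y,\qquad\eta=\nabla F-Kp,\qquad\xi=\Gamma\eta=\Gamma\nabla\psi-p
\end{equation}
are smooth on $P_v$, the field $\xi$ is tangent to the facets, and $\dv\xi=-A$.

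The vertex also defines a chart $\mathbb C^n$ of the complex toric manifold $M$, in which $|z_i|^2=e^{y_i}$. The closed unit polydiscs of these charts cover $M$. Let $\varphi(y)=x\cdot y-u$ and $\varphi_0$ be the Legendre transforms of $u$ and $u_0$. Then $\varphi-v\cdot y$ is smooth and strictly plurisubharmonic on $\mathbb C^n$; let $W$ be its complex Hessian. With $Z=\operatorname{diag}(z_i)$,
\begin{equation}\label{tilde}
\tilde S:=\bar ZSZ=W^{-1},\quad\tilde K:=\bar ZKZ,\quad\tilde H:=\tilde S+\tilde K,\quad\det\tilde H=e^{-F}.
\end{equation}
Under the correspondence of Guillemin and Abreu \cite{Gu,Ab}, admissible potentials correspond to invariant functions $\varphi-\varphi_0\in C^\infty(M)$ with $W>0$ and $\tilde H>0$ in every chart.

\subsection{Stability}
Let $d\sigma$ be the lattice measure on $\partial P$ and put
\[\mathcal L_A(f)=\int_{\partial P}f\,d\sigma-\int_PAf\,dx.\]
A convex function is \emph{normalized} if $f\ge f(0)=0$.

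\begin{definition}
The pair $(P,A)$ is uniformly K-stable if $\mathcal L_A$ vanishes on affine functions and there is $\lambda>0$ such that $\mathcal L_A(f)\ge\lambda\int_{\partial P}f\,d\sigma$ for all normalized convex $f\in C(P)$.
\end{definition}

On a segment, a nonnegative convex function and its total variation are both bounded by the sum of the endpoint values. So normalized convex functions satisfy
\begin{equation}\label{BV}
\int_P(f+|\nabla f|)\,dx\le C\int_{\partial P}f\,d\sigma.
\end{equation}
If $u$ solves \eqref{eq}, two integrations by parts using \eqref{Fdef} give Donaldson's identity
\begin{equation}\label{ibp}
\mathcal L_A(f)=\int_PLf\,dx\qquad\text{for }f\in C^\infty(P)\text{ and for }f=u.
\end{equation}
The next statement is proved in \cite{ASU} for affine $A$, following \cite{CLS}. We include the argument because we need general $A$.

\begin{proposition}\label{nec}
If \eqref{eq} has a $B$-admissible solution, then $(P,A)$ is uniformly K-stable, and the solution is unique up to affine functions.
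\end{proposition}
\begin{proof}
By \eqref{ibp}, $\mathcal L_A$ vanishes on affine functions and is nonnegative on convex ones. By approximation it suffices to test smooth functions. Suppose $f_j$ are normalized, $\int_{\partial P}f_j\,d\sigma=1$ and $\mathcal L_A(f_j)\to0$. By \eqref{BV}, a subsequence converges in $L^1(P)$ and locally uniformly in $\mathring P$. The limit is normalized, and affine by \eqref{ibp}, so it is zero. Then $\mathcal L_A(f_j)\to1$, a contradiction.

For two solutions, \eqref{ibp} gives $\int_P\tr[(H_1^{-1}-H_2^{-1})(H_1-H_2)]\,dx=0$. The integrand is negative unless $H_1=H_2$.
\end{proof}

\section{Maximum principles on the moment polytope}\label{max}
From here to the end of \S~\ref{high}, $P$, $B$ and $\lambda$ are fixed. The function $A$ ranges over a bounded subset of $C^\infty(P)$, the pair $(P,A)$ is uniformly K-stable with constant $\lambda$, and $u$ is a normalized admissible solution of \eqref{eq}. Constants $C,c>0$ are independent of $A$ and $u$.

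\begin{lemma}\label{touch}
Let $Q=\psi-\phi(y)-N\varphi(y)-g(x)$, where $\phi,g$ are smooth and $N\in\mathbb R$. Put $q=\nabla\phi(y)+Nx$. At a critical point of $Q$ in $\mathring P$,
\[-LQ=A+\tr(SGS\,D^2\phi)+N\tr(GS)+Lg+q\cdot\nabla g+\|\nabla g-Kq\|^2 .\]
\end{lemma}
\begin{proof}
Since $Ly_k=-\psi_k$ and $D^2\varphi=S^{-1}$, equation \eqref{eq2} gives
\[-LQ=A+\|\nabla\psi\|^2-q\cdot\nabla\psi+\tr(SGS\,D^2\phi)+N\tr(GS)+Lg.\]
At a critical point $\nabla\psi=Sq+\nabla g=Hq+(\nabla g-Kq)$. As $q\cdot Kq=0$, it follows that $\|\nabla\psi\|^2-q\cdot\nabla\psi=q\cdot\nabla g+\|\nabla g-Kq\|^2$.
\end{proof}

The second lemma is an Alexandrov--Bakelman--Pucci argument in which one slides linear functions of $y$. It takes the place of the auxiliary Monge--Amp\`ere equation in \cite{CC}.

\begin{lemma}\label{abp}
Let $Q_0\le C_0(1+|y|)$ be smooth on an open subset of $\mathring P$. For $s$ in a bounded open convex set $\Omega\subset\mathfrak t^*$, put $Q_s=Q_0+s\cdot y$, and assume that the convex function $m(s)=\sup Q_s$ is finite. Suppose that for each $s$ in an open set $\Omega'\subset\Omega$ the supremum is attained at a point $x_s$ where $-LQ_s\le C_0$. Then for $k\ge1$,
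\[\int_{\Omega'}(m_+^k+|\nabla m|^k)\,ds\le C(C_0,\Omega,k)\int_P(1+|y|)^k\,dx.\]
\end{lemma}
\begin{proof}
The map $\mathbf s=-S^{-1}\nabla Q_0$ sends $x_s$ to $s$, and $D\mathbf s=-S^{-1}D^2Q_s$ at $x_s$. There $D^2Q_s\le0$, so by \eqref{alg} and the inequality of the means,
\[|\det D\mathbf s|\le\det\Gamma\,\det(-D^2Q_s)\le(C_0/n)^n.\]
Moreover $m(s)\le C(1+|y(x_s)|)$, and $y(x_s)$ is a subgradient of $m$ at $s$. Now apply the area formula to $\mathbf s$ on the set $\{|\det D\mathbf s|\le(C_0/n)^n\}$.
\end{proof}

\section{Determinant estimates for toric GK structures}\label{det}
\subsection{Estimates valid in every dimension}
The idea of bounding $w$ by a concave barrier goes back to \cite{Do2}. Barriers of the kind below give Lipschitz bounds for degenerate Monge--Amp\`ere equations; compare \cite{Le}.

\begin{lemma}\label{facet}
We have $w\le C\ell_a$ for every $a$. In particular $\psi\le C$, and $\det(D^2(u|_E)+K|_E)\ge c_0>0$ on every facet $E$.
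\end{lemma}
\begin{proof}
Take affine coordinates $(r,x')$ with $r=\ell_a+\delta$, $0<\delta<1$, and put
\[g=\Lambda r-r^{1+1/n}(1+\varepsilon|x'|^2).\]
For small $\varepsilon$ and large $\Lambda$, independent of $\delta$, the function $g$ is concave on $P$, with $r\le g\le\Lambda r$ and $\det(-D^2g)\ge cr^{n-1}$. As $w=0$ on $\partial P$, the maximum $m$ of $w/g$ is attained in $\mathring P$. At that point
\[Aw=-Lw\ge-mLg\ge mn(c\,w\,r^{n-1})^{1/n}.\]
Since $w\le m\Lambda r$, this gives $m\le C$. Let $\delta\to0$. Finally, in vertex coordinates $\ell_a\det H$ tends to $\det(D^2(u|_E)+K|_E)$ on $E=\{\ell_a=0\}$.
\end{proof}

\begin{proposition}\label{loglip}
We have $\int_Pe^{c|y|}dx\le C$ and
\[|y(x)|\le C(1+|\log\operatorname{dist}(x,\partial P)|).\]
Consequently $|u|\le C$, and $|u(x)-u(x')|\le Cr|\log r|$ whenever $|x-x'|\le r\le\frac12$.
\end{proposition}
\begin{proof}
By \eqref{ibp}, $\int_P\vartheta\,dx=\mathcal L_A(|x|^2/2)\le C$. Then \eqref{alg} gives $\mathcal L_A(u)=\int_P\tr(GS)\,dx\le C$. Stability and \eqref{BV} yield $\int_P|y|\,dx\le C$.

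For small $\varepsilon$ and $|s|<\varepsilon$, the function $Q_s=\psi+\varepsilon|x|^2+s\cdot y$ tends to $-\infty$ at $\partial P$. At its maximum, Lemma~\ref{touch} gives $-LQ_s\le C-2\varepsilon\vartheta+C\varepsilon^2\vartheta\le C$. By Lemma~\ref{abp} with $k=1$, the convex function $m_+$ has bounded integral over $\{|s|<\varepsilon\}$, so it is bounded on $\{|s|\le\varepsilon/2\}$. That is, $w\le Ce^{-\varepsilon|y|/2}$. The first claim follows from $dx=dy/\det S\le w\,dy$.

By monotonicity of $\nabla u$, we have $|y|\ge\frac12|y(x)|$ on a cone of fixed aperture with apex $x$. Jensen's inequality on the ball of radius $\operatorname{dist}(x,\partial P)$ gives the second claim. For the last one, integrate along the broken line through $x$, $(1-r)x$, $(1-r)x'$, $x'$.
\end{proof}

Every $y\in\mathfrak t$ can be written uniquely as $y=-\sum d_a(y)\nu_a$, where $d_a\ge0$ and the facets with $d_a>0$ have a common vertex. Define the piecewise linear function
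\[\psi_0(y)=-\sum_ad_a(y).\]
It equals $p_v\cdot y$ on the cone $\{y_i\le0\}$ of the vertex $v$. Hence
\begin{equation}\label{Fpsi}
F=\psi-\psi_0(y)+O(1)\quad\text{on bounded subsets of the chart }\mathbb C^n.
\end{equation}
In particular $\psi-\psi_0(y)$ is bounded for each single $u$, and we want a uniform bound.

As $|u|\le C$, we have $\varphi(y)=\max_{x'\in P}x'\cdot y+O(1)$. This means that
\begin{equation}\label{phi}
\varphi(y)-x_0\cdot y=\sum_ad_a(y)\ell_a(x_0)+O(1)\qquad(x_0\in P).
\end{equation}
Taking $y=\nabla u(x_0)$, we obtain
\begin{equation}\label{depth}
d_a(y)\,\ell_a(x)\le C\quad\text{on }\mathring P.
\end{equation}
So a compact subset of $P_v$ corresponds to a uniformly bounded subset of the chart at $v$.

\begin{proposition}\label{lower}
$\psi\ge\psi_0(y)-C$.
\end{proposition}
\begin{proof}
Let $\phi_0=\log\det D^2\varphi_0$. Each $\phi_0-p_v\cdot y$ is smooth on the chart at $v$. So $\phi_0-\psi_0$ and $\nabla\phi_0$ are bounded, and $D^2\phi_0\ge-(N-2)D^2\varphi_0$ for some $N\ge2$. For $0<\delta<1$, the function
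\[Q=\psi-\phi_0(y)-(N-\delta)\varphi_0(y)+N\varphi(y)-\Lambda|x|^2\]
tends to $+\infty$ at $\partial P$. By \eqref{alg}, $SGS\ge S$. At the minimum of $Q$, Lemma~\ref{touch} therefore gives
\[0\ge\tr(S\,D^2\varphi_0)+(2\Lambda-C)\vartheta-C(1+\Lambda).\]
Fix $\Lambda$ large. Then $\tr(S\,D^2\varphi_0)\le C$ at this point, and so $\psi\ge-\log\det S\ge\phi_0-C$ there. Since $\varphi-\varphi_0$ is bounded and $\varphi_0$ is bounded below, $Q\ge-C$ everywhere. Let $\delta\to0$.
\end{proof}

What remains is the opposite inequality
\begin{equation}\label{key}
\psi\le\psi_0(y)+C.
\end{equation}

\subsection{Manifolds with nef anticanonical bundle}
The anticanonical bundle is nef exactly when $\nu_a(p_v)\le1$ for all $a$ and $v$.

\begin{proposition}\label{nef}
If the anticanonical bundle is nef, and $|B(p_v,x-x')|<\pi$ for all vertices $v$ and all $x,x'\in P$, then \eqref{key} holds.
\end{proposition}
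\begin{proof}
Fix $v$ and put $\beta=Bp_v$. Choose $\alpha>1$ and $t_0\in\mathbb R$ so that $\theta=\alpha(\beta\cdot x-t_0)$ satisfies $|\theta|<\pi/2$ on $P$. The function $h=\alpha^{-1}\log\cos\theta$ has
\[Lh=-\alpha\sec^2\theta\,\|\beta\|^2=-\alpha\|\nabla h-Kp_v\|^2.\]
Let $g=h-\varepsilon|x|^2$ and $Q_s=\psi-(p_v-s)\cdot y-g$, where $s$ lies in
\[\Omega=\{|s|<\varepsilon,\ \nu_a(p_v-s)<1\text{ for all }a\}.\]
This set contains the small positive multiples of $p_v$. For $s\in\Omega$, $Q_s$ tends to $-\infty$ at $\partial P$. Moreover
\[Lg+\|\nabla g-K(p_v-s)\|^2\le Lh-2\varepsilon\vartheta+\alpha\|\nabla h-Kp_v\|^2+C\varepsilon^2\vartheta\le0\]
for small $\varepsilon$. So $-LQ_s\le C$ at the maximum, by Lemma~\ref{touch}.

Lemma~\ref{abp} and Prop.~\ref{loglip} bound $m_+$ in $W^{1,n+1}(\Omega)$, hence uniformly on $\Omega$. Letting $s\to0$ gives $\psi\le p_v\cdot y+C$. This holds for every $v$, which proves \eqref{key}.
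\end{proof}

\subsection{Surfaces and threefolds}
Now let $n\le3$ and let $B$ be arbitrary. If \eqref{key} fails, it fails along a sequence of solutions $u_j$. By Prop.~\ref{loglip} we may assume that $u_j\to u_\infty$ uniformly on $P$. It therefore suffices to prove \eqref{key} along any such sequence. In this subsection constants may depend on the sequence but not on $j$, and we omit $j$ from $\psi,y,\varphi,L$.

By Lemma~\ref{facet}, the restriction of $u_\infty$ to a facet has Monge--Amp\`ere measure at least $c_0$ times Lebesgue measure. In dimension one, and by Alexandrov's theorem in dimension two \cite[Ch.~2]{Fi}, such a function is strictly convex. So $u_\infty$ is strictly convex in the relative interior of each facet. For $n=3$ it might still be affine on part of an edge. Define
\[\Theta=\max|B(p_v,x-x')|,\]
where $v$ runs over the vertices and $[x,x']$ over the possibly degenerate segments which lie in an edge through $v$ and on which $u_\infty$ is affine. If $n=2$, then $\Theta=0$.

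\begin{proposition}\label{loc}
If $0<\gamma\le1$ and $\gamma\Theta<\pi$, then $\psi\le\gamma\psi_0(y)+C$.
\end{proposition}
\begin{proof}
Suppose that $\mu_j=\sup(\psi-\gamma\psi_0(y))\to\infty$ along a subsequence. Choose $x^j\in\mathring P$ where this function exceeds $\mu_j-1$, and assume $x^j\to x_0$. Let $E$ be the face containing $x_0$ in its relative interior, and let $J=\{a:\ell_a(x_0)=0\}$. By \eqref{depth}, $d_a(y(x^j))$ is bounded for $a\notin J$. Since $\psi\le C$, it follows that $E\neq P$. Let $p=p_v$ for a vertex $v$ of $E$, and put
\[\Psi_s=\psi-(\gamma p-s)\cdot y-N(\varphi-x_0\cdot y),\qquad q=\gamma p-s+N(x-x_0).\]
By \eqref{phi},
\[\Psi_s=\psi-\gamma\psi_0(y)-\sum_ad_a(y)\big[\gamma(1-\nu_a(p))+N\ell_a(x_0)+\nu_a(s)\big]+O(1).\]
For $a\in J$ the bracket equals $\nu_a(s)$. Fix $N>0$ so that it is at least $1$ for $a\notin J$ and $|s|\le1$. Let
\[\Omega=\{|s|<\varepsilon_0,\ \nu_a(s)>0\text{ for }a\in J\},\]
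with $\varepsilon_0<1$ to be chosen small. Then $\Psi_s\to-\infty$ at $\partial P$ for $s\in\Omega$, and
\begin{equation}\label{Psi}
\Psi_s\le\mu_j-\sum_{a\notin J}d_a(y)+C_1\quad(s\in\Omega),\qquad\Psi_0(x^j)\ge\mu_j-C_1.
\end{equation}

\emph{Step 1: a barrier near the contact set.} Let $l$ be an affine function on $E$ supporting $u_\infty|_E$ at $x_0$, and put $\mathcal C=\{x\in E:u_\infty=l\}$. Either $\mathcal C=\{x_0\}$, or $E$ is an edge and $\mathcal C$ is a segment. We claim that there are $\alpha>1$ and a smooth function $h$ near $\mathcal C$ such that, on $\mathcal C$ and for $s=0$,
\begin{equation}\label{h}
D^2h-NK+\alpha(\nabla h-Kq)(\nabla h-Kq)^*<0.
\end{equation}
For a point, take $\alpha=2$ and $h=-\Lambda|x-x_0|^2$ with $\Lambda$ large. For a segment, choose affine coordinates $(x',t)$ with $\mathcal C=\{x'=0,\ |t|\le\frac12\}$, and let $e=\partial_t$. On $\mathcal C$ we have $|B(q,e)|=\gamma|B(p,e)|<\pi$. Choose $b>\gamma|B(p,e)|$ and $\alpha>1$ with $\alpha b<\pi$, and set
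\[h=\alpha^{-1}\log\cos(\alpha bt)-\Lambda|x'|^2.\]
The $(e,e)$ entry of the matrix in \eqref{h} is $\alpha(\gamma^2B(p,e)^2-b^2)<0$. Since $\nabla h|_{\mathcal C}$ does not depend on $\Lambda$, \eqref{h} holds for large $\Lambda$.

By continuity, \eqref{h} holds for $|s|\le\varepsilon_0$ on the closure of a small neighbourhood $O$ of $\mathcal C$ in $P$, once $\varepsilon_0$ is small. We also require $\nu_a(s)<\gamma$ on $\Omega$. Let $\partial O$ be the boundary of $O$ relative to $P$.

\emph{Step 2: a localizing function.} We claim that there is $\delta_0>0$ such that, for each $\delta>0$, some $\chi\in C^\infty(\bar O)$ satisfies $D^2\chi+K\ge0$ and
\begin{equation}\label{chi}
u_\infty-\chi>\delta\text{ on }\bar O,\qquad u_\infty-\chi>\delta_0\text{ on }\partial O,\qquad(u_\infty-\chi)(x_0)<5\delta.
\end{equation}
We first find $\theta\in(0,1]$, independent of $\delta$, and a function $\chi_0$ on $E$ with
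\[D^2\chi_0+K|_E>0,\qquad|u_\infty-\chi_0-\theta(u_\infty-l)|\le\delta.\]
If $\dim E\le1$, then $K|_E=0$; take $\theta=1$ and add to $l$ a small convex quadratic. If $\dim E=2$, then $E$ is a facet and $\det D^2(u_j|_E)\ge b_E^2+c_0$, where $b_E$ is the entry of $B|_E$. Choose $\theta>0$ with $(1-\theta)^2(b_E^2+c_0)>b_E^2$, and put $\chi_0=\theta l+(1-\theta)u_{j_0}|_E$ for one large $j_0$. This is smooth in the relative interior of $E$, which suffices because $O$ is then a small neighbourhood of $x_0$.

In the coordinates at $v$, extend $\chi_0$ independently of the variables $\ell_a$, $a\in J$, and let
\[\chi=\chi_0+\sum_{a\in J}(\Lambda_1\ell_a^2-\Lambda_2\ell_a)-3\delta.\]
For large $\Lambda_1$ we have $D^2\chi+K>0$ on $\bar O$. On $E$, the function $u_\infty-\chi-\theta(u_\infty-l)$ takes values in $[2\delta,4\delta]$. As $\Lambda_2\to\infty$, the infimum of $u_\infty-\chi$ over a compact subset of $\bar O$ tends to its infimum over the part of that subset lying in $E$. So \eqref{chi} holds for large $\Lambda_2$, with $\delta_0=\min\{1,\theta\inf_{\partial O\cap E}(u_\infty-l)\}>0$.

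\emph{Step 3: the contradiction.} Put $\rho=u_j-\chi$ and $\varepsilon=1-1/\alpha$, and on $O\cap\mathring P$ define
\[g=h+\varepsilon\log\rho,\qquad Q_s=\Psi_s-g,\qquad m(s)=\sup Q_s,\qquad m_0=Q_0(x^j).\]
Let $C_2=C_1+\sup_O|h|$, which does not depend on $\delta$. For large $j$, \eqref{Psi} and \eqref{chi} give
\[Q_s\le\mu_j+C_2-\varepsilon\log\delta_0\ \text{ on }\partial O,\qquad m_0\ge\mu_j-C_2-\varepsilon\log(5\delta).\]
Fix $\delta$ so small that $Q_s\le m_0-1$ on $\partial O$.

For $s\in\Omega'=\{s\in\Omega:m(s)>m_0-1\}$, the supremum is then attained at some $x_s\in O\cap\mathring P$. By \eqref{Psi}, $d_a(y(x_s))\le C$ for $a\notin J$. For $a\in J$ we have $\nu_a(q)=\gamma-\nu_a(s)+N\ell_a>0$. Hence at $x_s$,
\[q\cdot y=-\sum_ad_a\nu_a(q)\le C,\qquad\text{and so}\qquad q\cdot\nabla g\le C.\]
Next, $L\rho=n-\tr(\Gamma(D^2\chi+K))\le n$. This and the convexity of $\|\cdot\|^2$ give
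\begin{gather*}
Lg\le Lh+C-\varepsilon\|\nabla\log\rho\|^2,\\
\|\nabla g-Kq\|^2\le\alpha\|\nabla h-Kq\|^2+\varepsilon\|\nabla\log\rho\|^2.
\end{gather*}
Insert these bounds in Lemma~\ref{touch}, use $\tr(GS)=n-\tr(\Gamma K)$, and take the trace of \eqref{h} against $\Gamma$. The result is $-LQ_s(x_s)\le C$.

Apply Lemma~\ref{abp} with $k=n+1$. Since $m_0\to\infty$, it gives $|\Omega'|\to0$. By Morrey's inequality it also shows that $(m-m_0+1)_+$ is uniformly H\"older continuous on $\Omega$. This function vanishes outside $\Omega'$, so it tends to zero uniformly as $j\to\infty$. But for each $j$ we have $m(s)\ge Q_s(x^j)\to m_0$ as $s\to0$, a contradiction.
\end{proof}

A long affine segment forces $\nabla u$ to be large near it. The bound just proved, with $\gamma$ close to $\pi/\Theta$, is enough to rule this out.

\begin{proposition}\label{three}
We have $\Theta<\pi$. Consequently \eqref{key} holds for $n\le3$ and every $B$.
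\end{proposition}
\begin{proof}
Suppose $n=3$ and $\Theta\ge\pi$. Take the coordinates at the relevant vertex and translate the third one, so that a segment realizing $\Theta$ is $\{x_1=x_2=0,\ |t|\le D/2\}$. Subtract a fixed affine function from all potentials so that $u_\infty=0$ on the segment; this changes $\psi_0(y)$ by a bounded amount.

With $b_i=B(e_i,e_3)$ we have $\Theta=|b_1+b_2|D$. Choose $\beta_i$ with $|b_i|<\beta_i<(b_i^2+c_0)^{1/2}$. As $\beta_1+\beta_2>|b_1+b_2|$, there are $D'<D$ and $\gamma<\pi/\Theta\le1$ such that
\begin{equation}\label{gain}
\gamma(c_1+c_2)>1,\qquad\text{where }c_i=\beta_iD'/\pi.
\end{equation}

Consider a thin rectangle $\{0<x_1<r_0,\ |t|<D'/2\}$ in the facet $x_2=0$. On it the convex function
\[g=c_1x_1\big(\log x_1-\log\cos(\pi t/D')\big)+\Lambda x_1\]
has $\det D^2g=\beta_1^2$. By Lemma~\ref{facet}, the restriction of $u_j$ has Hessian determinant at least $b_1^2+c_0$. So $u_j-g$ has no interior maximum. For large $\Lambda$, its upper limit at the boundary of the rectangle is at most $o(1)$ as $j\to\infty$. Therefore
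\begin{equation}\label{slope}
u_\infty(x_1,0,t)\le c_1x_1\log x_1+Cx_1\qquad(x_1<r_0,\ |t|\le D'/4).
\end{equation}
The same holds on the facet $x_1=0$, with $c_2$ in place of $c_1$.

Let $\Pi=[r,2r]^2\times[-D'/8,D'/8]$, with $r$ small and then $j$ large. By Prop.~\ref{loglip}, $|u_j|\le Cr|\log r|$ on $[r,2r]^2\times[-D'/4,D'/4]$. Convexity in $t$ and the gradient bound give, on $\Pi$,
\[|y_3|\le Cr|\log r|,\qquad|y_1|+|y_2|\le C|\log r|.\]
So $\nabla u_j(\Pi)$ has volume at most $Cr|\log r|^3$.

Now evaluate the tangent plane of $u_j$ at a point $(x_1,x_2,t)\in\Pi$ at $(kr,0,t)$, and compare with \eqref{slope}. This gives
\[y_1\le c_1\log r+Ck^{-1}|\log r|+C_k,\]
with $C$ independent of $k$, and likewise for $y_2$. On $\Pi$ we have $\psi_0(y)=y_1+y_2+O(1)$. Fix $k$ large. Then Prop.~\ref{loc} and \eqref{gain} give $w\le Cr^{1+\varepsilon}$ on $\Pi$ for some $\varepsilon>0$. Hence
\[Cr|\log r|^3\ge\int_\Pi\det S\,dx\ge\int_\Pi w^{-1}dx\ge cr^{1-\varepsilon},\]
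which is false for small $r$. So $\Theta<\pi$, and Prop.~\ref{loc} applies with $\gamma=1$.
\end{proof}

\section{Higher-order estimates for toric GK structures}\label{high}
In this section $n$ and $B$ are arbitrary, and we assume \eqref{key}. We work in a bounded subset of the chart at a vertex $v$. There $|F|\le C$, by \eqref{Fpsi} and Prop.~\ref{lower}.

\subsection{Differential inequalities}
With the notation \eqref{Fdef}, put
\begin{gather*}
Y_i=e^{y_i},\quad T_i=Y_iS_{ii},\quad T=\sum T_i=\tr\tilde H,\quad\Phi=\|\eta\|^2,\\
V_i=\re(\Gamma Ke_i),\quad V=\sum V_i,\quad L_p=L+p\cdot\nabla .
\end{gather*}
Then $\Delta=L_p+\re\xi\cdot\nabla$. By \eqref{tilde}, $T\ge c$, and the eigenvalues of $\tilde H$ lie in $[cT^{1-n},T]$. The same is true of $\tilde S$, because $2S=H+\bar H$. For real $f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\begin{gathered}
f_i^2\le S_{ii}\|\nabla f\|^2,\qquad F_i^2\le S_{ii}\Phi,\\
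|\xi\cdot\nabla f|^2\le\Phi\|\nabla f\|^2,\qquad|V_i\cdot\nabla f|^2\le C\vartheta\|\nabla f\|^2.
\end{gathered}
\end{equation}
We also need the matrices
\begin{gather*}
X_i=\partial_iS+(He_i)(He_i)^*,\qquad R=D^2F,\qquad R_1=R+\tfrac12\eta\eta^*,\\
R_2=H\,D\xi=R-\sum_k\xi^k\partial_kS.
\end{gather*}
For Hermitian $X$ write $\|X\|^2=\tr(\Gamma X\Gamma X)$, and put $\mathcal X^2=\sum Y_i\|X_i\|^2$. The matrix $R_2$ is complex symmetric, and we write
\[\|R_2\|^2=\tr(\Gamma R_2\bar\Gamma\bar R_2)=\tr(D\xi\,D\bar\xi)\ge0.\]

\begin{lemma}\label{T}
We have
\begin{gather}
L_pF=-A-\Phi,\qquad L_pY_i\ge\tfrac12(T_i-Y_i\Phi),\qquad L_p\log T_i\ge-\frac{\partial_i(Y_iF_i)}{T_i},\label{T1}\\
\|\nabla T_i\|\le T^{1/2}\mathcal X+CT\vartheta^{1/2},\label{T2}\\
\Delta T\ge\tfrac12\mathcal X^2-T\|R_2\|-CT(\Phi+\vartheta).\label{T3}
\end{gather}
\end{lemma}
\begin{proof}
The first identity follows by inserting $\nabla\psi=Hp+\eta$ in \eqref{eq2}. Next, $L_py_i=-F_i$, so \eqref{alg} gives
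\[L_pY_i=Y_i(S_{ii}+\|Ke_i\|^2-F_i).\]
With \eqref{CS} this is the second claim.

Differentiating $\psi_i=-\tr(\Gamma\partial_iS)$ gives $L_pS_{ii}=\|\partial_iS\|^2-F_{ii}$. We also have
\[G\nabla y_i=e_i-V_i,\quad V_i\cdot\nabla y_i=-\|Ke_i\|^2,\quad\|X_i\|^2=\|\partial_iS\|^2+2u_{iii}+S_{ii}^2.\]
The product rule then yields
\begin{equation}\label{T4}
L_pT_i=Y_i\|X_i\|^2-\partial_i(Y_iF_i)-2V_i\cdot\nabla T_i-T_i\|Ke_i\|^2.
\end{equation}
Since $\nabla T_i+T_iKe_i=Y_iX_ie_i$, we have $\|\nabla T_i+T_iKe_i\|^2\le T_iY_i\|X_i\|^2$. This gives \eqref{T2}. Expanding the square and inserting it in \eqref{T4} gives the last part of \eqref{T1}.

Finally, $(R_2)_{ii}+e_i\cdot X_i\xi=F_{ii}+S_{ii}\eta_i$ and $\re\eta_i=F_i$. So
\[|\partial_i(Y_iF_i)|\le T_i\|R_2\|+(T_i\Phi)^{1/2}\mathcal X.\]
Sum \eqref{T4} over $i$, add $\re\xi\cdot\nabla T$, and use \eqref{CS} and \eqref{T2} to obtain \eqref{T3}.
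\end{proof}

\begin{lemma}\label{U}
The function $U=e^{F/2}\Phi$ satisfies
\begin{align*}
\dv(G\nabla U-\tfrac12UV)={}&e^{F/2}\big(\|R_1\|^2+\|R_2\|^2-2\re\xi\cdot\nabla A\big)\\
&+\tfrac12V\cdot\nabla U-\big(\tfrac12A+\tfrac14\|Kp\|^2\big)U.
\end{align*}
\end{lemma}
\begin{proof}
From $\Phi=\bar\eta\cdot\xi$ we get
\begin{equation}\label{dPhi}
\nabla\Phi=R\xi+R_2\bar\xi,\qquad\Gamma\nabla\Phi=\Gamma R\xi+(D\xi)\bar\xi.
\end{equation}
As $\dv\xi=-A$, the field $(D\xi)\bar\xi$ has divergence $\|R_2\|^2-\bar\xi\cdot\nabla A$. Using $\sum_i\partial_i\Gamma^{ij}=p^j+\bar\xi^j$ and the symmetry of $F_{ijk}$,
\begin{align*}
\dv(\Gamma R\xi)&=(p+\bar\xi)\cdot R\xi+\xi\cdot\nabla LF+\tr\Big(\Gamma R\Gamma\big(R_2+\sum_k\xi^k\partial_kS\big)\Big)\\
&=\xi^*R\xi+\xi\cdot\nabla L_pF+\|R\|^2.
\end{align*}
Since $\|R_1\|^2=\|R\|^2+\xi^*R\xi+\frac14\Phi^2$, taking real parts gives
\[\Delta\Phi=\|R_1\|^2+\|R_2\|^2-\tfrac14\Phi^2-\re\xi\cdot\nabla(\Phi+2A).\]
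By \eqref{Fdef},
\[G\nabla F=\re\xi+V,\qquad\re\xi\cdot\nabla F=\Phi+V\cdot\nabla F-\|Kp\|^2.\]
The lemma follows on expanding the divergence of $G\nabla U-\frac12UV=e^{F/2}(G\nabla\Phi+\frac12\Phi\re\xi)$.
\end{proof}

\subsection{Bounds for the metric}
The global function $\mathbf T=\tr(S\,D^2\varphi_0)$ is uniformly comparable to $T$ on bounded subsets of each chart. The vector fields that we integrate by parts below are smooth and tangent to the facets, so no boundary terms occur.

\begin{proposition}\label{Lk}
$\int_P\mathbf T^k\,dx\le C_k$ for every $k\ge2$.
\end{proposition}
\begin{proof}
Choose $\zeta_v\in C^\infty(P)$ with compact support in $P_v$ and $\sum\zeta_v^2=1$. By \eqref{depth}, the functions $Y_j$ and $F$ are uniformly bounded on the support of $\zeta=\zeta_v$. Fix $i$ and put
\[\phi=\alpha e^{-F}+\sum_jY_j+\Lambda|x|^2,\qquad f=\log T_i+\phi,\]
where $|x|$ is the same function in all charts. By \eqref{T1},
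\begin{align*}
\Delta f\ge{}&-T_i^{-1}\partial_i(Y_iF_i)+\alpha e^{-F}(\|\nabla F\|^2+\Phi)+\tfrac12T+2\Lambda\vartheta\\
&-\Phi^{1/2}\|\nabla f\|-C\Phi-C(\alpha+\Lambda).
\end{align*}
Multiply by $\zeta^2e^{kf}$ and integrate. The left side is at most
\[\int e^{kf}\big(-(k-1)\zeta^2\|\nabla f\|^2+\|\nabla\zeta\|^2\big)dx.\]
The first term on the right becomes
\[\int e^{kf}\frac{F_i}{S_{ii}}\Big(\zeta^2\big((k-1)f_i+\phi_i\big)+2\zeta\zeta_i\Big)dx.\]
By \eqref{CS} and $S_{ij}^2\le S_{ii}S_{jj}$,
\begin{gather*}
\frac{|F_if_i|}{S_{ii}}\le\Phi^{1/2}\|\nabla f\|,\qquad\frac{2|\zeta\zeta_iF_i|}{S_{ii}}\le\zeta^2\Phi+\|\nabla\zeta\|^2,\\
\frac{F_i\phi_i}{S_{ii}}\ge-\alpha e^{-F}\|\nabla F\|^2-\tfrac14T-C\Phi-C\Lambda^2T_i^{-1}.
\end{gather*}
We have $k\Phi^{1/2}\|\nabla f\|\le(k-1)\|\nabla f\|^2+k\Phi$ and $\|\nabla\zeta\|^2\le C\vartheta$. Choose $\alpha$, depending on $k$ but not on $\Lambda$, so that $\alpha e^{-F}\Phi$ absorbs all the multiples of $\Phi$. We obtain
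\[\int\zeta^2e^{kf}\big(\tfrac14T+2\Lambda\vartheta\big)dx\le C\int_{\operatorname{supp}\zeta}e^{kf}\vartheta\,dx+C_\Lambda\int\zeta^2e^{kf}(1+T_i^{-1})\,dx.\]

Sum over $i$ and $v$. On $\operatorname{supp}\zeta_v$, the sum $\sum_ie^{kf}$ is comparable to $\mathbf T^ke^{k\Lambda|x|^2}$, with constants independent of $\Lambda$. So for large $\Lambda$ the term with $\vartheta$ on the right is absorbed. What remains is $\int\mathbf T^{k+1}dx\le C\int(\mathbf T^k+\mathbf T^{k-1})\,dx$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{sup}
$T+\Phi\le C$ on bounded subsets of each chart.
\end{proposition}
\begin{proof}
Put $\Upsilon=U+T$. Lemmas~\ref{T} and \ref{U} give
\begin{equation}\label{Ups}
\begin{aligned}
\dv(G\nabla\Upsilon-\tfrac12UV)\ge{}&c(\mathcal X^2+\|R_1\|^2+\|R_2\|^2)\\
&+\tfrac12V\cdot\nabla\Upsilon-C(T+\vartheta)\Upsilon.
\end{aligned}
\end{equation}
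Let $\zeta$ be a radial cutoff on $\mathbb C^n$. Testing \eqref{Ups} with $\zeta^2\Upsilon^{k-1}$, $k\ge2$, gives
\[\int\|\nabla(\zeta\Upsilon^{k/2})\|^2dx\le Ck^2\int\big(\zeta^2(T+\vartheta)+\|\nabla\zeta\|^2\big)\Upsilon^kdx.\]
In the chart, $dx$ corresponds to a constant multiple of $\det W$ times Lebesgue measure, and for invariant $f$,
\begin{equation}\label{form}
\|\nabla f\|^2=(\partial f)^*\tilde S\tilde H^{-1}\tilde S\,\partial f,\qquad\partial f=(\partial f/\partial z_i).
\end{equation}
The density, the eigenvalues of this form, their reciprocals and $\vartheta$ are bounded by powers of $T$. By Prop.~\ref{Lk} they are locally bounded in every Lebesgue space of finite exponent. Hence for any $1<r<2<r'$, with Euclidean derivatives and measure,
\[\|D(\zeta\Upsilon^{k/2})\|_{L^r}\le Ck\,\|(\zeta+|D\zeta|)\Upsilon^{k/2}\|_{L^{r'}}.\]
Choose $r,r'$ so that the Sobolev exponent of $r$ exceeds $r'$. Moser iteration, with the usual interpolation to lower the exponent, bounds $\sup\Upsilon$ on a ball in terms of the integral of $\Upsilon^{1/2}$ on a larger ball.

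To bound that integral, test $\dv\re\xi=-A$ with $\zeta^2F$. Since $\re\xi\cdot\nabla F\ge\frac12\Phi-C\vartheta$, this gives
\[\int\zeta^2\Phi\,dx\le C\int(1+\vartheta+\|\nabla\zeta\|^2)\,dx\le C.\]
The Cauchy--Schwarz inequality and Prop.~\ref{Lk} complete the proof.
\end{proof}

\subsection{Higher regularity}
We now know that $W$ and $\tilde H$ are bounded above and below, and that $F$ is uniformly Lipschitz in $z$. The operator $-\log\det(W^{-1}+\tilde K)$ need not be concave in $W$, so the Evans--Krylov theorem does not apply. We use instead the improvement of flatness of Savin \cite{Sa}; see also \cite{ASS}.

\begin{proposition}\label{hol}
$W$ is uniformly bounded in $C^{1/2}$ on bounded subsets of each chart.
\end{proposition}
\begin{proof}
We write $\varphi$ for $\varphi-v\cdot y$, and $\mathbb B_r$ for Euclidean balls.

\emph{Step 1: flatness at some scale.} By \eqref{dPhi}, $\|\nabla U\|\le C(1+\|R_1\|+\|R_2\|)$. Also $\dv V=\re(\bar\xi\cdot Kp)$ is bounded. With \eqref{T2}, inequality \eqref{Ups} therefore implies $\Delta\Upsilon\ge c\mathcal X^2-C$. Moreover
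\[\sum_l\tilde S_{kl}\frac{\partial\tilde S_{ij}}{\partial z_l}=\bar z_i\bar z_kz_j(u_{ijk}+S_{ij}S_{kj})=\bar z_i\bar z_kz_j(X_j)_{ik}+O(1),\]
so $|DW|\le C(1+\mathcal X)$. Thus $\Delta\Upsilon\ge c|DW|^2-C$.

On invariant functions, $\det W\cdot\Delta$ is the uniformly elliptic divergence-form operator on $\mathbb C^n$ defined by \eqref{form} and the density $\det W$. Its Green function on $\mathbb B_2(z^0)$ with pole $z^0$ is at most $C|z-z^0|^{2-2n}$, and at least $c|z-z^0|^{2-2n}$ on $\mathbb B_1(z^0)$ \cite{LSW}. As $\Upsilon$ is bounded, we get
\[\int_0^1\Big(r^{2-2n}\int_{\mathbb B_r(z^0)}|DW|^2\Big)\frac{dr}r\le C\int_{\mathbb B_1(z^0)}\frac{|DW|^2}{|z-z^0|^{2n-2}}\le C.\]
Given $\varepsilon>0$, the bracket is therefore at most $\varepsilon$ for some $r\in[r(\varepsilon),\varepsilon]$, with $r(\varepsilon)>0$ uniform. By Poincar\'e's inequality and the bound on $W$, the matrix $W$ is then close to one of its values $W_0$ in the $L^{2n}$ mean over $\mathbb B_r(z^0)$. Solve the Poisson equation for $\tr(W-W_0)$, and apply the $\partial\bar\partial$-lemma to the remainder, whose coefficients are harmonic. This gives a pluriharmonic function $h$, and a quadratic polynomial $q$ with complex Hessian $W_0$, such that
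\begin{equation}\label{flat}
|\varphi-h-q|\le o(1)\,r^2\quad\text{on }\mathbb B_{r/2}(z^0),
\end{equation}
where $o(1)\to0$ uniformly as $\varepsilon\to0$.

\emph{Step 2: improvement of flatness.} For constant Hermitian $K'$, let
\[\mathcal G(W)=-\log\det(W^{-1}+K'),\qquad W>0,\quad W^{-1}+K'>0.\]
This function has positive definite derivative, and its domain contains every positive matrix smaller than one of its elements. If $(W_1,K')$ and $(W_2,K')$ lie in a compact set $\mathcal K$ of such pairs, then
\begin{equation}\label{pucci}
\mathcal G(W_1)-\mathcal G(W_2)\ge c|(W_1-W_2)_+|-C|(W_1-W_2)_-|.
\end{equation}
Indeed, if the negative part is small, compare both matrices with the smaller matrix $W_2-(W_1-W_2)_-$. Otherwise enlarge $C$.

There are $\theta,\delta_0\in(0,1)$, depending only on $\mathcal K$, with the following property. Let $f\in C^2(\mathbb B_1)$ and a quadratic polynomial $q$ have complex Hessians which, paired with $K'$, lie in $\mathcal K$. Suppose that on $\mathbb B_1$,
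\[|f-q|\le\delta\le\delta_0,\qquad|\mathcal G(f_{i\bar j})-\mathcal G(q_{i\bar j})|\le\delta_0\delta.\]
Then there is a quadratic $q'$ with $\mathcal G(q'_{i\bar j})=\mathcal G(q_{i\bar j})$ such that $|q'-q|\le C\delta$ on $\mathbb B_1$ and $|f-q'|\le\theta^{5/2}\delta$ on $\mathbb B_\theta$.

To see this, take a sequence of such data with $\delta_0\to0$. By \eqref{pucci}, used in both orders, $(f-q)/\delta$ solves a uniformly elliptic linear equation with right side $o(1)$. By the Krylov--Safonov estimate, a subsequence converges locally uniformly. As $\mathcal G$ is monotone and smooth, the limit is a viscosity solution of the linearized equation, which has constant coefficients. On $\mathbb B_\theta$ it differs from its quadratic Taylor polynomial $q_1$ by at most $C\theta^3\le\frac12\theta^{5/2}$, if $\theta$ is small. Then $q'=q+\delta q_1+o(\delta)|z|^2$ has the required properties far along the subsequence.

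Now let $\mathcal K$ be a fixed compact neighbourhood of the values of $(W,\tilde K)$. For $z^1\in\mathbb B_{r/4}(z^0)$ and $K'=\tilde K(z^1)$, we have
\[|\mathcal G(W(z))-F(z^1)|\le C|z-z^1|.\]
Correct $q$ in \eqref{flat} by $O(r)|z-z^1|^2$, so that $\mathcal G(q_{i\bar j})=F(z^1)$. Fix $\delta$ small and then $\varepsilon$ small. The property above applies successively to the rescalings of $\varphi-h$ on $\mathbb B_{\theta^lr/4}(z^1)$, $l\ge0$, with $\theta^{l/2}\delta$ in place of $\delta$. So at every such $z^1$, the function $\varphi-h$ is within $C|z-z^1|^{5/2}$ of a quadratic polynomial. This bounds $W$ in $C^{1/2}$ on a ball of uniform radius about $z^0$.
\end{proof}

\begin{theorem}\label{reg}
For arbitrary $n$ and $B$, every sequence of solutions as in \S~\ref{max} which satisfies \eqref{key} uniformly has a subsequence along which $\varphi-\varphi_0$ converges in $C^\infty(M)$. The limit comes from a $B$-admissible potential.
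\end{theorem}
\begin{proof}
Put $\tilde\eta=\tilde S\,\partial F-\bar ZKp$. In a chart, \eqref{tilde} and $L_pF=-A-\Phi$ read
\begin{equation}\label{sys}
\begin{aligned}
-\log\det(W^{-1}+\tilde K)&=F,\\
\tr\big(\tilde S\tilde H^{-1}\tilde S\,(F_{i\bar j})\big)&=(\partial F)^*\tilde S\,\partial F-\tilde\eta^*\tilde H^{-1}\tilde\eta-A(x),
\end{aligned}
\end{equation}
where $x_i=z_i\partial_{z_i}(\varphi-v\cdot y)$. The second equation has H\"older coefficients and bounded right side, so $F$ is bounded in $C^{1,1/2}$. Schauder estimates, applied alternately to the two equations, bound all derivatives. The lower bounds for $W$ and $\tilde H$ pass to the limit, which is therefore admissible by \S~\ref{charts}.
\end{proof}

\section{Equivalence between existence and stability}\label{equ}

\begin{theorem}\label{main}
Let $M$ be a compact toric manifold of complex dimension $n$ with Delzant polytope $P$, and let $B,B'\in\wedge^2\mathfrak t$. Assume one of the following:
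\begin{enumerate}
\item[(i)] $n\le3$;
\item[(ii)] the anticanonical bundle is nef, and $|B(p_v,x-x')|<\pi$ for all vertices $v$ and all $x,x'\in P$.
\end{enumerate}
Then, for $A\in C^\infty(P)$, there is a toric GK structure of symplectic type $(u,B,B')$ with scalar curvature $2A$ if and only if $(P,A)$ is uniformly K-stable. The potential $u$ is unique up to affine functions.
\end{theorem}
\begin{proof}
Necessity and uniqueness are Prop.~\ref{nec}. For existence, take any $B$-admissible potential and let $2A_0$ be its scalar curvature. By Prop.~\ref{nec}, the functions $A_t=(1-t)A_0+tA$, $t\in[0,1]$, are uniformly K-stable with a common constant. The set of $t$ for which \eqref{eq} can be solved with right side $A_t$ contains $0$. It is closed by Thm.~\ref{reg}, together with Prop.~\ref{three} in case (i) and Prop.~\ref{nef} in case (ii).

To see that it is open, regard \eqref{sys} as one equation for invariant $\varphi-\varphi_0\in C^{4,1/2}(M)$. Up to sign and lower-order terms, its linearization is the square of the Laplacian of the invariant Hermitian metric defined by \eqref{form}. So it is Fredholm of index zero on invariant functions. At a solution, the linearization is the variation $\dot A$ of the left side of \eqref{eq} in the direction $\dot u=-\dot\varphi$. Differentiating \eqref{ibp} gives
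\[\int_P\dot Af\,dx=\int_P\tr(\Gamma\,D^2\dot u\,\Gamma\,D^2f)\,dx.\]
Hence the kernel consists of the affine functions, and the image is their orthogonal complement.

For nearby $t$, the implicit function theorem therefore gives a solution with right side $A_t+l_t$, where $l_t$ is affine. It is smooth by \eqref{sys}. Both $\mathcal L_{A_t}$ and $\mathcal L_{A_t+l_t}$ vanish on $l_t$, so $\int_Pl_t^2\,dx=0$ and $l_t=0$.
\end{proof}

A toric GK structure is extremal when its scalar curvature is affine. By \eqref{ibp}, the curvature is then $2A_P$, where $A_P$ is the unique affine function for which $\mathcal L_{A_P}$ vanishes on affine functions.

\begin{corollary}
For $n\le3$ the following are equivalent:
\begin{enumerate}
\item $(P,A_P)$ is uniformly K-stable;
\item $(M,\omega)$ has a toric extremal K\"ahler metric;
\item $(M,\omega)$ has a toric extremal GK structure of symplectic type for some invariant holomorphic Poisson tensor;
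\item it has one for every invariant holomorphic Poisson tensor.
\end{enumerate}
In particular, $\mathbb{CP}^2$, $\mathbb{CP}^3$ and all other toric surfaces and threefolds of constant scalar curvature carry GK structures of constant scalar curvature for every invariant holomorphic Poisson tensor.
\end{corollary}

\emph{Remark}. For $n\ge4$ and arbitrary $B$, the only missing estimate is \eqref{key}. We doubt that it always holds, for the following reason, which is a formal computation and not a proof.

Take $M=\mathbb{CP}^k\times\mathbb{CP}^1$, with $P$ the product of the standard simplex and an interval $0\le t\le D$. Let $s=x_1+\dots+x_k$ and $B=b\,ds\wedge dt$. Thm.~\ref{main}(ii) gives a structure of constant scalar curvature when $|b|(kD+1)<\pi$. Now write $u=\sum x_i\log(x_i/s)+\hat u(s,t)$. To leading order for large $k$ and small $s$, one finds that $c=s\hat u_{ss}$ and $\partial_t^2G^{tt}+(bk/c)^2G^{tt}$ are independent of $t$. As $G^{tt}$ is positive and vanishes at $t=0,D$, this forces $|b|kD\le2\pi c$. Smoothness requires $c\to1$ as $s\to0$. This suggests that for large $k$ smooth solutions cease to exist near $|b|kD=2\pi$.

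\end{document}
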